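\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic stability of Landau solutions]{A short proof of the asymptotic stability of Landau solutions under $L^3$-perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Zhang and Zhang on $L^3$-perturbations of small Landau solutions to the Navier-Stokes system. It covers local well-posedness, global well-posedness and asymptotic stability for small data, and the $L^q$ decay for $3<q<\infty$ with their explicit constant. The proof rests on one $L^p$ estimate for the heat equation. It needs no $L^2$ theory, no logarithmic Sobolev inequality and no approximation of the nonlinear system.
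\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A viscous incompressible fluid in $\R^3$ with velocity $u$, pressure $p$ and external force $f$ is governed by the Navier-Stokes system
\begin{equation}\label{NS}
\begin{cases}
u_t-\Delta u+(u\cdot\nabla)u+\nabla p=f,\\
\nabla\cdot u=0,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
For a point force $f=b(c)\delta_0e_1$, with a constant $b(c)$ determined by a parameter $|c|>1$, Landau \cite{La} found the stationary solution
\begin{equation}\label{landau}
v_c(x)=\frac{2}{|x|}\,\frac{(c-\omega_1)e_1+(c\,\omega_1-1)\,\omega}{(c-\omega_1)^2},\qquad \omega=\frac{x}{|x|}.
\end{equation}
Up to rotation, these are all the nonzero $(-1)$-homogeneous stationary flows that are smooth and unforced away from the origin. This was shown by Tian and Xin \cite{TX} in the axisymmetric case and by \v{S}ver\'ak \cite{Sv} in general.

If $u_0=v_c+w_0$, the perturbation $w=u-v_c$ obeys
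\begin{equation}\label{PNS}
\begin{cases}
w_t-\Delta w+\nabla\cdot(w\otimes w+v_c\otimes w+w\otimes v_c)+\nabla\pi=0,\\
\nabla\cdot w=0,\\
w(x,0)=w_0(x).
\end{cases}
\end{equation}
Its linear part is given by the operator
\[
\mathcal Lz=-\Delta z+\PP\nabla\cdot(v_c\otimes z+z\otimes v_c),
\]
where $\PP$ is the Leray projector. For large $|c|$, Karch and Pilarczyk \cite{KP} proved that $v_c$ is asymptotically stable under $L^2$-perturbations. Karch, Pilarczyk and Schonbek \cite{KPS} extended this to a wide class of background flows. Li, Zhang and Zhang \cite{LZZ} then treated the scaling-invariant space $L^3$. Our purpose is to give a simpler proof of their main theorem.

\subsection{$L^3$ mild solutions}

We keep the notion of solution used in \cite{LZZ}.

\begin{definition}\label{def}
Let $w_0\in L^3_\sigma(\R^3)$ and $0<T<\infty$. An $L^3$ mild solution of \eqref{PNS} on $[0,T]$ is a field
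\begin{equation}\label{class}
w\in C([0,T];L^3_\sigma(\R^3))\cap L^4([0,T];L^6_\sigma(\R^3))
\end{equation}
such that
\begin{equation}\label{mild}
w(t)=e^{-t\mathcal L}w_0-\int_0^te^{-(t-\tau)\mathcal L}\PP\nabla\cdot(w\otimes w)\,d\tau .
\end{equation}
It is called global if it has these properties for every $T$.
\end{definition}

As in \cite{LZZ}, the two terms on the right of \eqref{mild} stand for the solutions, in the class \eqref{class}, of the corresponding linear problems. We check in Section \ref{linear} that for large $|c|$ they are well defined and that \eqref{mild} is equivalent to
\begin{equation}\label{heatmild}
w(t)=e^{t\Delta}w_0-\int_0^te^{(t-\tau)\Delta}\PP\nabla\cdot(w\otimes w+v_c\otimes w+w\otimes v_c)\,d\tau .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{LZZ}}]\label{main}
There are universal constants $c_3,\varepsilon_0,C>0$ such that the following holds whenever $|c|>c_3$ and $w_0\in L^3_\sigma(\R^3)$.

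\noindent$(i)$ For some $T>0$ depending only on $w_0$, system \eqref{PNS} has exactly one $L^3$ mild solution $w$ on $[0,T]$, and $\nabla(|w|^{3/2})\in L^2([0,T];L^2(\R^3))$.

\noindent$(ii)$ If $\|w_0\|_3<\varepsilon_0$, there is exactly one global $L^3$ mild solution $w$. On $[0,\infty)$ it satisfies
\begin{equation}\label{bound}
\|w\|_{C_tL^3_x\cap L^4_tL^6_x}+\big\|\nabla(|w|^{3/2})\big\|_{L^2_tL^2_x}^{2/3}\le C\|w_0\|_3,
\end{equation}
and
\begin{equation}\label{stab}
\lim_{t\to\infty}\|w(t)\|_3=0 .
\end{equation}

\noindent$(iii)$ For each $3<q<\infty$ there is $\tilde c_q$, depending only on $q$, such that for $|c|>\tilde c_q$ the solution in $(ii)$ satisfies
\begin{equation}\label{decay}
\|w(t)\|_q\le\Big(\frac13-\frac1q\Big)^{\frac32(\frac13-\frac1q)}\,t^{\frac3{2q}-\frac12}\,\|w_0\|_3\qquad\text{for all }t>0 .
\end{equation}
In particular $w\in L^\infty([\tau,\infty);L^q_\sigma(\R^3))$ for every $\tau>0$.
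\end{theorem}

\begin{remark}
The proof in \cite{LZZ} starts from estimates for $e^{-t\mathcal L}$. It obtains \eqref{stab} from the theory of $L^2$ weak solutions, weak-strong uniqueness and continuous dependence on the data. For \eqref{decay} it follows Carlen and Loss \cite{CL}, using a time-dependent exponent and the sharp logarithmic Sobolev inequality, and then a mollified system and compactness. Zhao and Zheng \cite{ZZ} adapted this method to more singular homogeneous solutions.

The simplest earlier proof of \eqref{stab} that we know is that of Bradshaw and Wang \cite{BW}. It applies to all backgrounds that are small in $L^{3,\infty}$ and to data in Lorentz spaces, which we do not consider. They solve \eqref{heatmild} in all the spaces of Kato \cite{Ka1} at once, using a time-dependent splitting of the background, and prove continuity in time separately. They then reach \eqref{stab} by splitting the data and applying \cite{KPS} and weak-strong uniqueness. Their results do not include the gradient bound in \eqref{bound} or the constant in \eqref{decay}.
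\end{remark}

\begin{remark}\label{uniform}
In $(iii)$ the number $\varepsilon_0$ does not depend on $q$, and this needs an argument. In the December 2020 version of \cite{LZZ}, the viscous term I in the $L^r$ estimate is given the coefficient $4r(r-2)$, while the preceding line yields $4(r-2)$. With the latter value, that estimate absorbs the quadratic part of the pressure only under a smallness condition depending on $q$. Such a condition is imposed in \cite{ZZ}. We prove the statement with a universal $\varepsilon_0$, and for this reason we treat $q>9$ separately.
\end{remark}

\textbf{Scheme of the proof and organization of the paper.}
We solve \eqref{heatmild} by contraction in the norm
\[
\Big(\iint\frac{|w|^3}{|x|^2}\,dx\,dt\Big)^{1/3}+\Big(\iint|w|^5\,dx\,dt\Big)^{1/5}.
\]
One estimate for the heat equation, Lemma \ref{key}, gives the contraction, the continuity in time and \eqref{bound}. The norm consists of time integrals, so its value on $(s,\infty)$ tends to zero as $s\to\infty$. Hence $w$ is eventually close to a solution of the heat equation, which gives \eqref{stab}. The same lemma yields
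\begin{equation}\label{39}
\|w(t)\|_3^3+\frac92\,t\,\|w(t)\|_9^3\le\|w_0\|_3^3 .
\end{equation}
From this, \eqref{decay} follows by H\"older's inequality for $q\le9$, and by one more use of \eqref{heatmild} for $q>9$. Section \ref{proof} contains these arguments. Section \ref{linear} compares \eqref{mild} with \eqref{heatmild}.

Several ingredients are borrowed. The use of $L^p$ energies for \eqref{NS} is found in Beir\~ao da Veiga \cite{BV} and Kato \cite{Ka2}, and the unweighted case $p=3$ of Lemma \ref{key} is essentially in the appendix of \cite{ESS}. Controlling the Landau terms by Hardy's inequality and weighted Riesz transforms is the idea of \cite{LZZ}. These terms are treated as a force for the heat equation in \cite{BW}, and in the iteration for the linear problem in \cite{LZZ,ZZ}. Weighted space-time norms play a similar role for dispersive equations with critical potentials \cite{BPST}, and our proof of \eqref{stab} imitates the usual proof of scattering. The step from $L^p$ to $L^{3p}$ is that of Moser's iteration \cite{Mo}. What we add is the reduction of the whole theorem to Lemma \ref{key}, including the proofs of \eqref{stab} and \eqref{decay} just described.

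\medskip
\textbf{Notations.}

$\bullet$ $\|\cdot\|_p$ is the norm of $L^p(\R^3)$, and the subscript $\sigma$ means divergence free. Vectors and matrices carry the Euclidean norm. The heat kernel is $\Gamma_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$.

$\bullet$ Space-time norms, such as that of $L^r_{t,x}$, are taken over $\R^3\times I$, where $I=(s,T)$ is the time interval under discussion and $0\le s<T\le\infty$. For $3\le p<\infty$ we put
\begin{align*}
[z]_p&=\Big(\iint\frac{|z|^p}{|x|^2}\Big)^{1/p}, & \|z\|_{X_p}&=[z]_p+\|z\|_{L^{5p/3}_{t,x}},\\
D_p(z)&=\iint\big|\nabla(|z|^{p/2})\big|^2, & E_p(z)&=\Big(\sup_{t\in I}\|z(t)\|_p^p+D_p(z)\Big)^{1/p}.
\end{align*}
The Banach space of fields with $\|z\|_{X_p}<\infty$ is written $X_p$ or $X_p(I)$.

$\bullet$ For a matrix field $F$ with columns $F_j$, we set $\nabla\cdot F=\sum_j\partial_jF_j$ and let $\PP$ act on each column. On $I=(s,T)$ we define
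\begin{gather*}
\Lambda F(t)=-\nabla\cdot\int_s^te^{(t-\tau)\Delta}\PP F(\tau)\,d\tau,\\
Vz=\Lambda(v_c\otimes z+z\otimes v_c),\qquad B(z,u)=\Lambda(z\otimes u).
\end{gather*}
On bounded intervals, each space of forces $F$ used below embeds in $L^1_t(L^{3/2}+L^r)$ for some finite $r$, as one sees by splitting at $|x|=1$. So $\Lambda F(t)$ is a divergence free tempered distribution that depends continuously on $t$ and $F$.

$\bullet$ The constants $C$ are universal, and $C_p$ depends only on $p$. None of them depends on $I$.

\section{Proof of Theorem \ref{main}}\label{proof}

We begin with the size of $v_c$.

\begin{lemma}\label{size}
We have $|x|\,|v_c(x)|\le K:=4/(|c|-1)$.
\end{lemma}

\begin{proof}
Since $(c-\omega_1)^2-(c\,\omega_1-1)^2=(c^2-1)(1-\omega_1^2)\ge0$, the vector in the numerator of \eqref{landau} has length at most $2|c-\omega_1|$.
\end{proof}

Thus large $|c|$ means small $K$. We quote three classical inequalities: that of Hardy (see \cite{BCD}), that of Sobolev with its best constant \cite{Ta}, and that of Stein for the Riesz transforms with power weights \cite{St}.

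\begin{lemma}\label{classical}
For $f\in H^1(\R^3)$,
\[
\big\||x|^{-1}f\big\|_2^2\le4\|\nabla f\|_2^2,\qquad S\|f\|_6^2\le\|\nabla f\|_2^2,\quad\text{where } S=3(\pi/2)^{4/3}>5 .
\]
If $1<p<\infty$ and $-3/p<\gamma<3-3/p$, then $\||x|^\gamma\,\PP g\|_p\le C_{p,\gamma}\||x|^\gamma g\|_p$.
\end{lemma}

Take $f=|z|^{p/2}$ and use H\"older's inequality $\int|z|^{5p/3}dx\le\|z\|_p^{2p/3}\|z\|_{3p}^p$. When $E_p(z)<\infty$, this gives
\begin{equation}\label{emb}
[z]_p^p\le4D_p(z),\qquad 5\int_I\|z\|_{3p}^p\,dt\le D_p(z),\qquad
\iint|z|^{5p/3}\le D_p(z)\sup_{t\in I}\|z(t)\|_p^{2p/3}.
\end{equation}
Since also $\|z\|_6^4\le\|z\|_3\|z\|_9^3$, it follows that
\begin{equation}\label{emb2}
\|z\|_{X_p}\le C_pE_p(z),\qquad \|z\|_{L^4_tL^6_x}\le CE_3(z).
\end{equation}

The next lemma is the main estimate.

\begin{lemma}\label{key}
Let $3\le p<\infty$, $I=(s,T)$ and $z_0\in L^p$. Let $F,G$ be matrix fields for which
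\[
\alpha=\big[\,|x|F\,\big]_p\qquad\text{and}\qquad\beta=\|G\|_{L^{5p/(p+3)}_{t,x}}
\]
are finite. Then $z=e^{(t-s)\Delta}z_0+\Lambda(F+G)$ belongs to $C(\bar I;L^p)$, and for every $t\in\bar I$,
\begin{equation}\label{energy}
\|z(t)\|_p^p+\frac43\int_s^t\big\|\nabla(|z|^{p/2})\big\|_2^2\,d\tau
\le\|z_0\|_p^p+C_p\Big(\alpha^2[z]_p^{p-2}+\beta^2\|z\|_{L^{5p/3}_{t,x}}^{p-2}\Big).
\end{equation}
Moreover,
\begin{equation}\label{lin}
\|z\|_{X_p}+E_p(z)\le C_p\big(\|z_0\|_p+\alpha+\beta\big).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $T<\infty$. By Lemma \ref{classical} with $\gamma=1-2/p$ and with $\gamma=0$, the projector $\PP$ is bounded in the norms defining $\alpha$ and $\beta$. So it is enough to prove the lemma with $\PP$ omitted from $\Lambda$. Then $z_t=\Delta z-\nabla\cdot H$ with $H=F+G$.

Suppose first that $z_0,F,G$ are smooth and compactly supported, so that $z$ is smooth and rapidly decreasing in $x$. The Jacobian matrix $M$ of the map $z\mapsto|z|^{p-2}z$ is symmetric, and $M\xi\cdot\xi=|z|^{p-2}|\xi|^2+(p-2)|z|^{p-4}(z\cdot\xi)^2$. Hence
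\[
(p-1)|z|^{p-4}(z\cdot\xi)^2\le M\xi\cdot\xi\le(p-1)|z|^{p-2}|\xi|^2 .
\]
Note that $|z|^{p-4}(z\cdot\partial_jz)^2=4p^{-2}|\partial_j(|z|^{p/2})|^2$. Integration by parts and the Cauchy inequality for $M$ now give
\begin{align*}
\frac{d}{dt}\|z\|_p^p&=p\sum_j\int M\partial_jz\cdot(H_j-\partial_jz)\,dx
\le\frac p2\sum_j\int\big(MH_j\cdot H_j-M\partial_jz\cdot\partial_jz\big)\,dx\\
&\le p^2\int\big(|F|^2+|G|^2\big)|z|^{p-2}\,dx-\frac{2(p-1)}p\big\|\nabla(|z|^{p/2})\big\|_2^2 .
\end{align*}
Here $2(p-1)/p\ge4/3$. By H\"older's inequality for the measures $|x|^{-2}dx\,dt$ and $dx\,dt$,
\[
\iint|F|^2|z|^{p-2}\le\alpha^2[z]_p^{p-2},\qquad
\iint|G|^2|z|^{p-2}\le\beta^2\|z\|_{L^{5p/3}_{t,x}}^{p-2}.
\]
This proves \eqref{energy}. With \eqref{emb2} we get $E_p(z)^p\le2\|z_0\|_p^p+C_p(\alpha^2+\beta^2)E_p(z)^{p-2}$, and \eqref{lin} follows from Young's inequality.

In general, approximate $z_0,F,G$ in their norms by smooth compactly supported fields. The corresponding solutions $z_n$ tend to $z$ as distributions. By \eqref{lin} applied to $z_n-z_m$, they converge in $C(\bar I;L^p)\cap X_p$. In particular $|z_n|^{p/2}\to|z|^{p/2}$ in $L^2_{t,x}$. Both estimates pass to the limit, by weak lower semicontinuity of the gradient term.
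\end{proof}

For $F=v_c\otimes z+z\otimes v_c$ and $G=z\otimes u$, Lemma \ref{size} and H\"older's inequality give
\begin{equation}\label{ab}
\alpha\le2K[z]_p,\qquad\beta\le\|u\|_{L^5_{t,x}}\|z\|_{L^{5p/3}_{t,x}} .
\end{equation}
Therefore
\begin{equation}\label{VB}
\begin{aligned}
\|Vz\|_{X_p}+\sup_{t\in \bar I}\|Vz(t)\|_p&\le C_pK[z]_p,\\
\|B(z,u)\|_{X_p}+\sup_{t\in\bar I}\|B(z,u)(t)\|_p&\le C_p\|u\|_{L^5_{t,x}}\|z\|_{L^{5p/3}_{t,x}} .
\end{aligned}
\end{equation}

A field in the class \eqref{class} need not lie in $X_3$. It does lie in $L^5_{t,x}$, because $\|z\|_5^5\le\|z\|_3\|z\|_6^4$. For uniqueness in that class we therefore use one more estimate. It is a case of the Stein-Weiss inequality \cite{SW}, and we include its proof by Schur's test.

\begin{lemma}\label{five}
We have $\|Vz\|_{L^5_{t,x}}\le CK\|z\|_{L^5_{t,x}}$.
\end{lemma}

\begin{proof}
Let $k(x,t)=|\nabla\Gamma_t(x)|$ for $t>0$, and $k=0$ for $t\le0$. Let $g=|z|/|x|$, extended by zero outside $I$, and let $*$ be convolution in space and time. Since $\PP$ commutes with convolutions and is bounded on $L^5$, it suffices to bound $k*g$ in $L^5(\R^4)$.

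Scaling and rotation invariance give $\int k\,dt=C|x|^{-2}$, and then $k*|x|^{-a}=C_a|x|^{1-a}$ for $1<a<3$. By H\"older's inequality,
\[
(k*g)^5\le\big(k*|x|^{-3/2}\big)^4\;k*\big(|x|^6g^5\big)=C|x|^{-2}\;k*\big(|x||z|^5\big).
\]
By Fubini's theorem and the case $a=2$, the integral of the right side equals $C\iint|z|^5$.
\end{proof}

By the semigroup property of $e^{t\Delta}$, a solution of \eqref{heatmild} satisfies
\begin{equation}\label{restart}
w=e^{(t-s)\Delta}w(s)+Vw+B(w,w)
\end{equation}
on every subinterval $I=(s,T)$ of its interval of existence. The case $s=0$ is \eqref{heatmild} itself.

\begin{proof}[\textbf{Proof of Theorem \ref{main} $(i)$ and $(ii)$}]
We choose $c_3$ so that $K$ is below the finitely many universal thresholds that occur in this section and the next.

\emph{Existence.} Let $I=(0,T)$ and $\rho=\|e^{t\Delta}w_0\|_{X_3(I)}$. By \eqref{VB}, the map
\[
\Phi(w)=e^{t\Delta}w_0+Vw+B(w,w)
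\]
has Lipschitz constant at most $C(K+\rho)$ on the ball $\|w\|_{X_3}\le2\rho$, and $\|\Phi(0)\|_{X_3}=\rho$. Fix a universal $\eta\in(0,\frac12)$ such that this Lipschitz constant is at most $\frac12$ when $K,\rho\le\eta$. Then $\Phi$ maps the ball into itself and has a fixed point $w$ there.

By \eqref{lin}, $\|e^{t\Delta}w_0\|_{X_3(0,\infty)}\le C\|w_0\|_3$. So $\rho\le\eta$ holds with $T=\infty$ if $\|w_0\|_3<\varepsilon_0$ and $\varepsilon_0$ is small. For arbitrary $w_0$ it holds for some $T=T(w_0)>0$, by dominated convergence. In both cases Lemma \ref{key} and \eqref{ab} show that $w\in C(\bar I;L^3_\sigma)$ and
\[
E_3(w)\le C\big(\|w_0\|_3+K\rho+\rho^2\big)\le C\|w_0\|_3 .
\]
In view of \eqref{emb2}, $w$ is a mild solution and satisfies \eqref{bound} on $I$.

\emph{Uniqueness.} Let $w,\tilde w$ be mild solutions on $[0,T]$ with the same initial data, and let $d=w-\tilde w$. On an interval at whose left endpoint $d$ vanishes, \eqref{restart} gives $d=Vd+B(d,w)+B(\tilde w,d)$. By Lemma \ref{five} and \eqref{VB},
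\[
\|d\|_{L^5_{t,x}}\le C\big(K+\|w\|_{L^5_{t,x}}+\|\tilde w\|_{L^5_{t,x}}\big)\|d\|_{L^5_{t,x}} .
\]
For small $K$ we can divide $[0,T]$ into finitely many intervals on which the factor on the right is less than $1$. Then $d=0$ on each of them in turn.

\emph{Asymptotic stability.} Let $w$ be the global solution. By \eqref{restart} and \eqref{VB},
\[
\|w(t)\|_3\le\|e^{(t-s)\Delta}w(s)\|_3+C\|w\|_{X_3(s,\infty)}\qquad\text{for }t>s .
\]
For fixed $s$, the first term on the right tends to zero as $t\to\infty$, since $L^1\cap L^3$ is dense in $L^3$. The second tends to zero as $s\to\infty$, since $w\in X_3(0,\infty)$. This proves \eqref{stab}.
\end{proof}

From now on $w$ is the global solution in $(ii)$, so that $\|w\|_{X_3(0,\infty)}\le\min\{1,C\varepsilon_0\}$. We show that higher integrability persists, with no further smallness condition on $w_0$.

\begin{lemma}\label{persist}
For each $3\le p<\infty$ there is $\eta_p>0$ with the following property. If $K\le\eta_p$ and $w(s)\in L^p$ for some $s\ge0$, then $w\in C([s,\infty);L^p)$, and $E_p(w)\le C_p\|w(s)\|_p$ on $(s,\infty)$.
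\end{lemma}

\begin{proof}
Consider the linear operator $Az=Vz+B(z,w)$ on an interval $J$. By \eqref{VB}, there is $\eta_p$ such that $A$ has norm at most $\frac12$ on both $X_3(J)$ and $X_p(J)$ whenever $K\le\eta_p$ and $\|w\|_{L^5(\R^3\times J)}\le\eta_p$. Divide $(s,\infty)$ into at most $1+\eta_p^{-5}$ such intervals.

On the first interval $J$, put $h=e^{(t-s)\Delta}w(s)$. By \eqref{restart}, $w=\sum_{n\ge0}A^nh$ in $X_3(J)$. Since $\|h\|_{X_p}\le C_p\|w(s)\|_p$, the series also converges in $X_p(J)$, and $\|w\|_{X_p(J)}\le C_p\|w(s)\|_p$. Lemma \ref{key} and \eqref{ab} then give $w\in C(\bar J;L^p)$ and $E_p(w)\le C_p\|w(s)\|_p$ on $J$. Repeat the argument on the remaining intervals.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} $(iii)$}]
Put $\delta=\frac13-\frac1q$. We must show that $\|w(t)\|_q\le(\delta/t)^{3\delta/2}\|w_0\|_3$. Each reduction of $\varepsilon_0$ below is independent of $q$.

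\emph{Step 1: proof of \eqref{39}.} Apply \eqref{energy} to $w$ with $p=3$ and $I=(0,t)$. By \eqref{ab}, \eqref{emb} and \eqref{bound}, the last term in \eqref{energy} is at most
\[
C\big(K^2[w]_3^3+\|w\|_{L^5_{t,x}}^5\big)\le C(K^2+\varepsilon_0^2)D_3(w)\le\tfrac13D_3(w)
\]
for small $K$ and $\varepsilon_0$. We absorb it and use \eqref{emb} again to get
\begin{equation}\label{diss}
\|w(t)\|_3^3+5\int_0^t\|w(s)\|_9^3\,ds\le\|w_0\|_3^3 .
\end{equation}
In particular $w(s)\in L^9$ for almost every $s\in(0,t)$. For such $s$, \eqref{restart}, \eqref{VB} and Lemma \ref{persist} with $p=9$ give
\[
\|w(t)\|_9\le\|w(s)\|_9+C(K+\varepsilon_0)\|w\|_{X_9(s,t)}\le\big(1+C(K+\varepsilon_0)\big)\|w(s)\|_9 .
\]
So $\|w(s)\|_9^3\ge\frac9{10}\|w(t)\|_9^3$ for small $K$ and $\varepsilon_0$. Inserting this in \eqref{diss} proves \eqref{39}.

\emph{Step 2: the case $3<q\le9$.} Let $\theta=9\delta/2\in(0,1]$, so that $\frac1q=\frac{1-\theta}3+\frac\theta9$. By H\"older's inequality, the arithmetic-geometric mean inequality and \eqref{39},
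\[
\Big(\frac t\delta\Big)^{\theta}\|w(t)\|_q^3
\le\big(\|w(t)\|_3^3\big)^{1-\theta}\Big(\frac t\delta\|w(t)\|_9^3\Big)^{\theta}
\le(1-\theta)\|w(t)\|_3^3+\frac92\,t\,\|w(t)\|_9^3\le\|w_0\|_3^3 .
\]
Taking cube roots gives \eqref{decay}, with $\tilde c_q=c_3$.

\emph{Step 3: the case $q>9$.} Since $v_c$ is $(-1)$-homogeneous, the scaling $w\mapsto\lambda w(\lambda x,\lambda^2t)$ preserves \eqref{heatmild} and $\|w_0\|_3$. So we may take $t=1$. The function $\delta^{3\delta/2}$ decreases on $(0,\frac13]$ to the value $3^{-1/2}>0.57$. It is thus enough to prove that $\|w(1)\|_q\le0.57\|w_0\|_3$.

We first obtain a bound with an unspecified constant. Let $n$ be the least integer with $3^{n+1}\ge q$, and assume that $K\le\eta_p$ for $p=3,9,\dots,3^n$ and for $p=q$. If $p$ is one of these exponents and $w(s)\in L^p$, then $\int_s^\infty\|w\|_{3p}^p\,d\tau\le C_p\|w(s)\|_p^p$ by Lemma \ref{persist} and \eqref{emb}. Hence $\|w(s')\|_{3p}\le C_q\|w(s)\|_p$ for some $s'\in(s,s+\frac1{2n})$.

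Start from $s=0$, $p=3$, and take $n$ such steps. We reach a time $s<\frac12$ at which $\|w(s)\|_{3^{n+1}}\le C_q\|w_0\|_3$. By interpolation with $L^3$, also $\|w(s)\|_q\le C_q\|w_0\|_3$. Lemma \ref{persist} and \eqref{emb2} then give
\begin{equation}\label{rough}
\|w\|_{X_q(1/2,1)}\le C_q\|w_0\|_3 .
\end{equation}

Now use \eqref{restart} on $I=(\frac12,1)$:
\[
w(1)=e^{\Delta/2}w(\tfrac12)+B(w,w)(1)+Vw(1).
\]
Interpolation between $L^1$ and $L^\infty$ shows that, for $1\le r\le\infty$,
\[
\|\Gamma_\tau\|_r\le(4\pi\tau)^{-\frac32(1-\frac1r)},\qquad
\|\nabla\Gamma_\tau\|_r\le C\tau^{-\frac12-\frac32(1-\frac1r)} .
\]
By \eqref{39}, both $\|w(\tau)\|_3$ and $\|w(\tau)\|_9$ are at most $\|w_0\|_3$ for $\tau\ge\frac12$. Apply Young's convolution inequality, first with $1-\frac1r=\delta>\frac29$ and then with $1-\frac1r=\frac29-\frac1q$. This yields
\begin{align*}
\|e^{\Delta/2}w(\tfrac12)\|_q&\le(2\pi)^{-1/3}\|w_0\|_3\le0.55\|w_0\|_3,\\
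\|B(w,w)(1)\|_q&\le C\int_{1/2}^1(1-\tau)^{-5/6}\|\PP(w\otimes w)(\tau)\|_{9/2}\,d\tau\le C\varepsilon_0\|w_0\|_3,
\end{align*}
with $C$ independent of $q$. Finally, $\|Vw(1)\|_q\le C_qK\|w_0\|_3$ by \eqref{VB} and \eqref{rough}. Altogether,
\[
\|w(1)\|_q\le(0.55+C\varepsilon_0+C_qK)\|w_0\|_3 .
\]
It remains to choose $\varepsilon_0$ with $C\varepsilon_0\le0.01$, and $\tilde c_q$ so large that also $C_qK\le0.01$.
\end{proof}

\section{The linear operator $\mathcal L$}\label{linear}

Here we verify that \eqref{mild} and \eqref{heatmild} have the same solutions. Of Section \ref{proof} we use only the linear estimates, up to Lemma \ref{five}. Consider the problem
\begin{equation}\label{linprob}
z_t+\mathcal Lz=-\PP\nabla\cdot G,\qquad z(0)=z_0,
\end{equation}
in the sense of distributions, with divergence free test fields. The two terms on the right of \eqref{mild} are its solutions in the class \eqref{class} for $(z_0,G)=(w_0,0)$ and for $(z_0,G)=(0,w\otimes w)$.

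\begin{proposition}\label{equiv}
Let $|c|>c_3$, $z_0\in L^3_\sigma$ and $G\in L^{5/2}(\R^3\times(0,T))$. Then \eqref{linprob} has exactly one solution in the class \eqref{class}. Moreover, a field $w$ in that class satisfies \eqref{mild} if and only if it satisfies \eqref{heatmild}.
\end{proposition}

\begin{proof}
For $z$ in the class \eqref{class}, problem \eqref{linprob} is equivalent to Duhamel's formula
\begin{equation}\label{duh}
(1-V)z=e^{t\Delta}z_0+\Lambda G .
\end{equation}
Indeed, \eqref{duh} gives \eqref{linprob} on differentiation. Conversely, if \eqref{linprob} holds, the difference of the two sides of \eqref{duh} solves the homogeneous Stokes system with zero data. Its curl is a tempered solution of the heat equation with zero data, and so vanishes. At each time the difference is then a harmonic field in $W^{-1,3/2}+W^{-1,5}$, hence zero.

For small $K$, the operator $1-V$ is invertible on $X_3$ by \eqref{VB}, and on $L^5_{t,x}$ by Lemma \ref{five}. The right side of \eqref{duh} lies in $X_3$. So \eqref{duh} has exactly one solution in $L^5_{t,x}$, and this solution lies in $X_3$. By Lemma \ref{key} and \eqref{emb2} it belongs to the class \eqref{class}.

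Finally, if $w$ is in that class, then $w\otimes w\in L^{5/2}_{t,x}$, and \eqref{mild} reads
\[
w=(1-V)^{-1}\big(e^{t\Delta}w_0+B(w,w)\big)\qquad\text{in }L^5_{t,x}.
\]
This is equivalent to \eqref{heatmild}.
\end{proof}

\end{document}
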